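# AFFINE EQUIVARIANCE AND OPTIMAL BREAKDOWN UNDER CELLWISE CONTAMINATION

Claude

*Autonomous unpublished manuscript*

Alqallaf, Van Aelst, Yohai and Zamar proved that an affine equivariant location estimator on $R^d$ that is $\delta$-consistent at infinity has breakdown point at most $1-(1/2-\delta)^{1/d}$ under independent cellwise contamination. We determine the optimal breakdown point without the consistency assumption. It equals $1/2$ in every dimension and at every central distribution. The projection median attains it whenever the central distribution puts no mass on hyperplanes. If the outlying values may depend on which cells are contaminated, then all affine equivariant estimators do deteriorate with $d$. At the same central distributions the optimal breakdown point is then the root of $\epsilon=(1-\epsilon)^d$, and it is $1/(d+1)$ if the cells are also chosen adversarially. When cellwise and casewise outliers occur together, the smallest maximum componentwise bias of an affine equivariant estimator at the standard normal model has exact order $\sqrt d$.

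*AMS subject classifications.* Primary 62F35; secondary 62H12.
*Key words and phrases.* Affine equivariance, breakdown point, cellwise outliers, independent contamination, projection median.

**1. Introduction.** If each cell of a data table with $d$ columns is contaminated independently with probability $\epsilon$, only a fraction $(1-\epsilon)^d$ of the cases stays clean. A linear transformation can spread one bad cell over its whole row, and an affine equivariant estimator treats the original and transformed tables alike. It is therefore natural to expect such estimators to fail once most cases contain a bad cell.

Alqallaf, Van Aelst, Yohai and Zamar (2009) called this effect propagation of outliers. Their main theorem bounds the breakdown point by $1-(1/2-\delta)^{1/d}$ for affine equivariant estimators that are *$\delta$-consistent at infinity*. Roughly, these are the estimators that follow any fraction $1/2+\delta$ of the mass to infinity. They include the minimum covariance determinant and $S$-estimators, and the theorem has been a main reason for giving up affine equivariance [see, e.g., Agostinelli et al. (2015)].

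Raymaekers and Rousseeuw (2023) later proved the finite-sample bound $\lceil n/d\rceil/n$ for all orthogonally equivariant location estimators. This is the bound reported in the review by Hubert, Raymaekers and Rousseeuw (2026). It needs no consistency assumption, but it lets an adversary choose the cells, so it does not apply to independent contamination.

We show that under independent contamination affine equivariance costs nothing in breakdown point: the optimum is $1/2$, the value for the coordinatewise median. The reason is that the contaminated cases, even when they form a large majority, cannot concentrate near one remote hyperplane. They can do so if the outlying values are allowed to depend on the positions of the bad cells, and we find the exact optimum in that situation too.

Section 2 describes the contamination models, and Section 3 gives a bias bound for projection estimates. Section 4 limits the extent to which independent outliers can propagate. Section 5 contains the main theorem and its complements. Section 6 treats outliers that depend on the contamination pattern, and Section 7 lists what remains open. The lemmas are proved in the Appendix.

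**2. Contamination frameworks.** We observe

$$\mathbf X=(\mathbf I-\mathbf B)\mathbf Y+\mathbf B\mathbf Z, \tag{1}$$

where $\mathbf Y$ has the central distribution $H_0$ on $R^d$, the matrix $\mathbf B=\operatorname{diag}(B_1,\dots,B_d)$ has entries in $\{0,1\}$, and $\mathbf Z$ has an arbitrary distribution. We consider four sets of distributions of $\mathbf X$.

- $\mathcal F^I_\epsilon$ (*independent*). The $B_i$ are independent with $P(B_i=1)=\epsilon$, and $\mathbf Y,\mathbf B,\mathbf Z$ are independent. This is the fully independent contamination model (FICM) of Alqallaf et al. (2009).
- $\mathcal F^O_\epsilon$ (*oblivious*). The $B_i$ are independent with $P(B_i=1)\le\epsilon$, and $\mathbf B$ is independent of the pair $(\mathbf Y,\mathbf Z)$. This contains $\mathcal F^I_\epsilon$ and also allows, for instance, additive outliers.
- $\mathcal F^P_\epsilon$ (*pattern dependent*). The $B_i$ are independent with $P(B_i=1)=\epsilon$, and $\mathbf B$ is independent of $\mathbf Y$, but $\mathbf Z$ may depend on both.
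- $\mathcal F^A_\epsilon$ (*adversarial*). The only restriction is $P(B_i=1)\le\epsilon$ for all $i$.

Write $gH$ for the distribution of $g(\mathbf X)$ when $\mathbf X\sim H$. Let $\mathcal T$ be the class of location functionals $\mathbf T$, defined for all distributions on $R^d$, such that $\mathbf T(gH)=g(\mathbf T(H))$ for every invertible affine map $g$. For $M\in\{I,O,P,A\}$, the breakdown point and its optimal value are

$$\varepsilon^*_M(\mathbf T,H_0)=\inf\Big\{\epsilon>0:\sup_{H\in\mathcal F^M_\epsilon}\|\mathbf T(H)\|=\infty\Big\},\qquad \bar\varepsilon_M(H_0)=\sup_{\mathbf T\in\mathcal T}\varepsilon^*_M(\mathbf T,H_0).$$

We say that $H_0$ is in *general position* if every hyperplane has probability zero. This holds whenever $H_0$ has a density. A *slab* of half-width $s\ge0$ is a set $S=\{\mathbf x:|\mathbf u'\mathbf x-m|\le s\}$ with $\|\mathbf u\|=1$. We write $LS$ for the slab with the same $\mathbf u$ and $m$ and half-width $Ls$. The centroid of a nonempty compact convex set is taken within its affine hull. It belongs to the set and is affine equivariant.

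**3. Projection estimates.** Fix $0<\alpha\le1/2$. Let $m(\mathbf u,H)$ be the midpoint of the interval of medians of $\mathbf u'\mathbf X$. Let $s_\alpha(\mathbf u,H)$ be the smallest $s$ with $H(|\mathbf u'\mathbf x-m(\mathbf u,H)|\le s)\ge1-\alpha$. The outlyingness of $\mathbf x$, in the sense of Stahel and Donoho, is

$$O_\alpha(\mathbf x,H)=\sup_{\mathbf u\ne\mathbf 0}\frac{|\mathbf u'\mathbf x-m(\mathbf u,H)|}{s_\alpha(\mathbf u,H)}, \tag{2}$$

where $0/0=0$ and $a/0=\infty$ for $a>0$. For degenerate $H$, (2) may fail to be finite on the affine hull of the support. In that case we halve $\alpha$ until it is finite there. This takes finitely many steps (Appendix A.1), and it only serves to define our functionals at every $H$.

We have $O_\alpha(g(\mathbf x),gH)=O_\alpha(\mathbf x,H)$, and the sets $\{O_\alpha(\cdot,H)\le q\}$ are compact and convex. Hence the centroid $\mathbf T_\alpha(H)$ of the set of minimizers of $O_\alpha(\cdot,H)$ defines a member of $\mathcal T$. The choice $\alpha=1/2$, based on the median and the MAD, gives the *projection median* [Tyler (1994), Adrover and Yohai (2002), Zuo (2003)]. Its casewise breakdown point is known to be $1/2$.

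LEMMA 1. *Suppose that every hyperplane has $H_0$-probability less than $\tau$. There is a constant $C=C(H_0,\tau)$ with the following property. Let $H$ be a distribution and $R,L\ge1$ numbers such that*

(i) *$H(|x_i|\le R)>1-\alpha$ for $1\le i\le d$;*

(ii) *every slab $S$ with $H(S)\ge1-\alpha$ satisfies $H_0(LS)\ge\tau$.*

*Then, for all $\mathbf x$ and all unit vectors $\mathbf u$,*

$$s_\alpha(\mathbf u,H)\ge\frac1{CL},\qquad O_\alpha(\mathbf x,H)\le CL(1+\|\mathbf x\|),\qquad \|\mathbf x\|_\infty\le R+2R\,O_\alpha(\mathbf x,H). \tag{3}$$

*In particular, $\|\mathbf T_\alpha(H)\|_\infty\le R(1+2CL)$. If $H_0=N(\mathbf 0,\mathbf I)$, then $C$ depends only on $\tau$.*

**4. A limit to the propagation of outliers.** Condition (i) concerns one column at a time and is easy to check. Condition (ii) concerns all linear combinations of the columns, and most values of such a combination may be contaminated. The next lemma shows that (ii) holds nevertheless.

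LEMMA 2. *Let $\epsilon<1/2$, $\kappa=(1-2\epsilon)^2/64$ and $L=1+16\sqrt d$. For every $H_0$, every $H\in\mathcal F^O_\epsilon$ and every slab $S$,*

$$H(S)\le\tfrac12-\kappa+H_0(LS). \tag{4}$$

To illustrate, let $\mathbf Z=(h,\dots,h)'$ with $h$ large. The sum of the coordinates of $\mathbf X$ is close to $h\sum_iB_i$, and its median may be of order $h$. But the contaminated cases are divided among clusters near $h,2h,\dots$, none of which carries half of the mass. So the MAD is then of order $h$ as well, and the origin does not become very outlying.

Lemma 2 is an inequality of Littlewood–Offord type, and its proof uses the antichain argument of Erdős (1945). Related bounds for point probabilities of biased Bernoulli sums appear in Fox, Kwan and Sauermann (2021) and Singhal (2019).

If $H_0$ puts much mass on a hyperplane, Lemma 1 is not available. For arbitrary $H_0$ we use a different consequence of independence: whatever the other cells of a case contain, a given cell is more likely to be clean than not. The following definition expresses this without reference to coordinates.

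DEFINITION 1. Let $0<\theta<1$ and $\gamma>0$. An affine function $f:R^d\to R$ is a *$(\theta,\gamma)$-anchor* of $H$ if there is a vector $\mathbf e$ with $f(\mathbf x+t\mathbf e)=f(\mathbf x)+t$ for all $\mathbf x$ and $t$, such that

$$H(A\cap\{|f|>1\})\le\theta H(A\cap\{|f|\le1\})+\gamma \tag{5}$$

for every Borel set $A$ that is a union of lines parallel to $\mathbf e$.

A distribution may have anchors that come from many different coordinate systems. The next lemma says that they cannot contradict each other.

LEMMA 3. *Let $k\ge1$, $0<\theta<1$ and $\gamma=(1-\theta)^k/(3k)$. Let $N$ be an integer with $\theta^N\le\gamma$, and put $K=2^{kN}-1$. If $f_1,\dots,f_k$ are $(\theta,\gamma)$-anchors of a distribution $H$, then*

$$H\big(\max_j|f_j|\le K\big)>0.$$

**5. Optimal breakdown under independent contamination.** We can now state the main result. Part (a) makes no assumption on the central distribution.

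THEOREM 1. (a) *For every $d$ and every distribution $H_0$ on $R^d$,*

$$\bar\varepsilon_I(H_0)=\bar\varepsilon_O(H_0)=1/2.$$

*Moreover, for each $\epsilon<1/2$ there is a single $\mathbf T\in\mathcal T$ that is bounded on $\mathcal F^O_\epsilon$ for every $H_0$.*

(b) *If $H_0$ is in general position, the projection median is optimal:*

$$\varepsilon^*_I(\mathbf T_{1/2},H_0)=\varepsilon^*_O(\mathbf T_{1/2},H_0)=1/2.$$

PROOF. The upper bound is a version of the usual translation argument [Lopuhaä and Rousseeuw (1991)]. Take $\epsilon=1/2$ and $\mathbf Z=\tilde{\mathbf Y}+\mathbf h$, where $\tilde{\mathbf Y}$ is an independent copy of $\mathbf Y$ and $\mathbf h\in R^d$. Then

$$\mathbf X-\mathbf h=\mathbf B\tilde{\mathbf Y}+(\mathbf I-\mathbf B)(\mathbf Y-\mathbf h).$$

Since $\mathbf I-\mathbf B$ is distributed as $\mathbf B$, the distributions of $\mathbf X$ and $\mathbf X-\mathbf h$ both belong to $\mathcal F^I_{1/2}$. The values of any $\mathbf T\in\mathcal T$ at these two distributions differ by $\mathbf h$, which is arbitrary. Hence $\varepsilon^*_O\le\varepsilon^*_I\le1/2$.

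To prove (b), let $\epsilon<1/2$ and choose $R$ with $(1-\epsilon)H_0(|y_i|\le R)>1/2$ for all $i$. Every $H\in\mathcal F^O_\epsilon$ satisfies condition (i) of Lemma 1 with $\alpha=1/2$. By (4), it satisfies (ii) with $\tau=\kappa$. Therefore,

$$\sup_{H\in\mathcal F^O_\epsilon}\|\mathbf T_{1/2}(H)\|_\infty\le R\big[1+2C(H_0,\kappa)(1+16\sqrt d)\big]<\infty.$$

To prove (a), fix $0<\epsilon<1/2$. Put $\theta=\epsilon/(1-\epsilon)$, and take $\gamma$ and $K$ from Lemma 3 with $k=d+1$. For any distribution $H$, let

$$Q(H)=\{\mathbf x:|f(\mathbf x)|\le K\text{ for every }(\theta,\gamma)\text{-anchor }f\text{ of }H\}.$$

This is an intersection of closed convex sets, any $d+1$ of which have a common point by Lemma 3. By Helly's theorem, so do any finitely many. For large $r$ the functions $x_i/r$ are anchors, because $H(|x_i|>r)\le\gamma$, and the corresponding $d$ sets have a compact intersection. Hence $Q(H)$ is nonempty, compact and convex. Let $\mathbf T(H)$ be its centroid. A function $f$ is an anchor of $gH$ if and only if $f\circ g$ is an anchor of $H$. Thus $Q(gH)=g(Q(H))$ and $\mathbf T\in\mathcal T$.

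Now let $H_0$ be arbitrary, and choose $R>0$ with $H_0(|y_i|>R)\le\gamma/2$ for all $i$. Let $H\in\mathcal F^O_\epsilon$, and let $A$ be a Borel union of lines parallel to the $i$th axis. The event $\{\mathbf X\in A\}$ depends only on the $X_j$ with $j\ne i$, so it is independent of $B_i$. Consequently,

$$H(A\cap\{|x_i|>R\})\le P(\mathbf X\in A,\,B_i=1)+P(|Y_i|>R)\le\epsilon H(A)+\gamma/2.$$

Splitting $H(A)$ according to whether $|x_i|>R$ and rearranging gives (5) for $f=x_i/R$. Therefore $Q(H)\subset[-KR,KR]^d$, and $\|\mathbf T(H)\|_\infty\le KR$ for all $H\in\mathcal F^O_\epsilon$. The sets $\mathcal F^O_\epsilon$ increase with $\epsilon$, so $\varepsilon^*_O(\mathbf T,H_0)\ge\epsilon$. Letting $\epsilon\uparrow1/2$ completes the proof. □

REMARK 1. Part (b) carries over to samples. Let $H_n$ be the empirical distribution of $n$ independent observations from $H\in\mathcal F^O_\epsilon$. By the Vapnik–Chervonenkis inequality [Devroye, Györfi and Lugosi (1996), Theorem 12.5], $H_n$ and $H$ differ by at most $\kappa/4$ on all closed halfspaces with probability at least

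$$1-8(n+1)^{d+1}e^{-n\kappa^2/512}.$$

On this event they differ by at most $\kappa/2$ on slabs. Since $1-\epsilon-\kappa/2>1/2$, Lemma 1 applies to $H_n$ with $\tau=\kappa/2$. It bounds $\mathbf T_{1/2}(H_n)$ by a constant depending only on $H_0$ and $\epsilon$.

REMARK 2. There is a companion scatter estimate. The covariance matrix of the uniform distribution on

$$\{\mathbf x:|\mathbf u'\mathbf x|\le s_{1/2}(\mathbf u,H)\text{ for all }\mathbf u\}$$

is affine equivariant. In the proof of (b), this set lies in $[-2R,2R]^d$, and by (3) it contains the ball of radius $1/(CL)$ about the origin. So for $H_0$ in general position this scatter functional neither explodes nor implodes on $\mathcal F^O_\epsilon$, for any $\epsilon<1/2$.

*The price of $\delta$-consistency.* Let $0<\delta<1/2$. Alqallaf et al. (2009) call $\mathbf T$ $\delta$-consistent at infinity at $H_0$ if the following holds for every distribution $G_0$ on $R$ with finite mean. Each coordinate of $\mathbf T((1/2-\delta)H_0+(1/2+\delta)G)$ tends to $+\infty$ as $h\to\infty$, uniformly over the $G$ whose marginals are all stochastically larger than $G_0(\cdot-h)$.

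Let $\mathcal T_\delta$ consist of the members of $\mathcal T$ that have this property at every central distribution with finite first moments. Their Theorem 1 gives

$$\varepsilon^*_I(\mathbf T,H_0)\le1-(1/2-\delta)^{1/d} \tag{6}$$

for $\mathbf T\in\mathcal T_\delta$ and $H_0$ with finite first moments. Within this class, the only possible improvement is to truncate the bound at $1/2$.

THEOREM 2. *If $H_0$ is in general position and has finite first moments, then*

$$\sup_{\mathbf T\in\mathcal T_\delta}\varepsilon^*_I(\mathbf T,H_0)=\min\{1/2,\ 1-(1/2-\delta)^{1/d}\}.$$

PROOF. The upper bound follows from (6) and Theorem 1. For the lower bound we use a trimmed mean of the kind studied by Zuo (2006). Fix $\beta\in(1/2-\delta,1/2)$. Let $A=\{O_{1/2}(\cdot,H)\le q\}$, where $q$ is the smallest number for which $H(A)\ge\beta$, and put $\mathbf T(H)=E_H(\mathbf X\mid\mathbf X\in A)$. Then $\mathbf T\in\mathcal T$.

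Let $H=(1/2-\delta)H_1+(1/2+\delta)G$, where $H_1$ has finite first moments, $G$ is as in the definition and $h>0$. Then $(1/2+\delta)G(A)\ge\beta-1/2+\delta$ and $E_G(h-X_i)^+\le\int|t|\,dG_0(t)$. It follows that

$$E_H\big(X_i1_A(\mathbf X)\big)\ge h(\beta-1/2+\delta)-E_{H_1}|X_i|-\int|t|\,dG_0(t).$$

The right side tends to $+\infty$ and $H(A)\le1$, so $\mathbf T\in\mathcal T_\delta$.

Next let $\epsilon<\min\{1/2,1-\beta^{1/d}\}$, and choose $r$ with $(1-\epsilon)^dH_0(\|\mathbf y\|\le r)\ge\beta$. Every $H\in\mathcal F^I_\epsilon$ has $H(\|\mathbf x\|\le r)\ge\beta$ and satisfies (3), as in the proof of Theorem 1(b). Hence $q\le CL(1+r)$ and $\|\mathbf T(H)\|_\infty\le R+2Rq$. Finally, let $\beta\downarrow1/2-\delta$. □

*The effect of the dimension on the bias.* When casewise outliers are also present, propagation has a cost that no affine equivariant estimator avoids. Let

$$\mathcal F_{\epsilon,\eta}=\{(1-\eta)H+\eta G:H\in\mathcal F^I_\epsilon,\ G\text{ arbitrary}\}.$$

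In the setting of the next theorem, the coordinatewise median has componentwise bias bounded independently of $d$.

THEOREM 3. *Let $H_0=N(\mathbf 0,\mathbf I)$, and let $\epsilon,\eta>0$ satisfy $\epsilon+2\eta<1/2$. There is a constant $c(\epsilon,\eta)$ such that, for all $d$,*

$$\eta\sqrt{\epsilon(d-1)}\le\inf_{\mathbf T\in\mathcal T}\ \sup_{H\in\mathcal F_{\epsilon,\eta}}\|\mathbf T(H)\|_\infty\le c(\epsilon,\eta)\sqrt d.$$

PROOF. For the upper bound take $\mathbf T_\alpha$ with $\alpha=1/2-\eta$. Condition (i) of Lemma 1 holds as soon as $\epsilon+\eta+2\Phi(-R)<\alpha$, so $R$ can be chosen independently of $d$. A slab with probability at least $1/2+\eta$ under $(1-\eta)H+\eta G$ has probability at least $1/2$ under $H$. Thus Lemma 2 gives (ii) with $\tau=\kappa$ and $L=1+16\sqrt d$, and Lemma 1 gives the bound.

For the lower bound let $d\ge2$ and $\nu=\epsilon(d-1)$. Let $H\in\mathcal F^I_\epsilon$ correspond to $\mathbf Z=(Z_1,h,\dots,h)'$ with $Z_1\sim N(0,1)$. Under $H$, the variable $X_1$ is standard normal and all coordinates are independent. Define

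$$\ell(\mathbf x)=\frac\eta{\sqrt\nu}\Big(\frac1h\sum_{i=2}^dx_i-\nu\Big),\qquad g(\mathbf x)=(2\ell(\mathbf x)-x_1,\,x_2,\dots,x_d)'.$$

For $i\ge2$, the variable $X_i/h$ has mean $\epsilon$ and variance $(1-\epsilon)(\epsilon+h^{-2})$, which is at most $\epsilon$ for large $h$. For such $h$ we have $E|\ell(\mathbf X)|\le\eta$.

Given the last $d-1$ coordinates, the first is $N(0,1)$ under $H$ and $N(2\ell,1)$ under $gH$. The total variation distance between $H$ and $gH$ is therefore

$$\Delta=E\big[2\Phi(|\ell(\mathbf X)|)-1\big]\le E|\ell(\mathbf X)|\le\eta.$$

Let $H\vee gH$ be the smallest measure that is at least as large as both $H$ and $gH$. Its total mass is $1+\Delta$. The distribution $H^*=(H\vee gH)/(1+\Delta)$ satisfies $H^*\ge(1-\eta)H$, so $H^*\in\mathcal F_{\epsilon,\eta}$. Since $g$ is an involution, $gH^*=H^*$. Thus, for any $\mathbf T\in\mathcal T$, the point $\mathbf t=\mathbf T(H^*)$ is fixed by $g$. This means $t_1=\ell(\mathbf t)$, which implies

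$$\eta\sqrt\nu\le\Big(1+\frac{\eta(d-1)}{h\sqrt\nu}\Big)\|\mathbf t\|_\infty.$$

Letting $h\to\infty$ proves the lower bound. □

**6. Outliers that depend on the contamination pattern.** Theorem 1 allows $\mathbf Z$ to depend on $\mathbf Y$, but not on $\mathbf B$. If this restriction is lifted, a bound tending to zero holds for all of $\mathcal T$. In fact, there is an exact criterion for any distribution $\pi$ of $\mathbf B$.

Let $\mathcal F_\pi$ be the set of distributions of (1) when $\mathbf B\sim\pi$ is independent of $\mathbf Y$ and $\mathbf Z$ may depend on both. Put

$$p_0=\pi(\mathbf B=\mathbf 0),\qquad p_*=\max_i\pi(B_i=1).$$

Let $\epsilon_d\in(0,1/2]$ be the root of $\epsilon=(1-\epsilon)^d$. It satisfies $\epsilon_d\sim(\log d)/d$ as $d\to\infty$.

THEOREM 4. (a) *If $p_0\le p_*$, then every $\mathbf T\in\mathcal T$ is unbounded on $\mathcal F_\pi$, for every $H_0$.*

(b) *If $p_0>p_*$ and $H_0$ is in general position, then $\mathbf T_\alpha$ is bounded on $\mathcal F_\pi$ for every $\alpha\le1/2$ with $p_*<\alpha<p_0$. Such an $\alpha$ exists.*

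(c) *For every $H_0$,*

$$\bar\varepsilon_P(H_0)\le\epsilon_d,\qquad\bar\varepsilon_A(H_0)\le\frac1{d+1}.$$

*If $H_0$ is in general position, these bounds are attained by $\mathbf T_{\epsilon_d}$ and $\mathbf T_{1/(d+1)}$, respectively.*

PROOF. (a) Raymaekers and Rousseeuw (2023) move every case onto a remote hyperplane by changing one of its cells. We combine this idea with an oblique reflection, which takes care of the cases that cannot be changed. Note that $p_*>0$, since otherwise $p_0=1$. We may assume that $P(B_1=1)=p_*$. The map

$$g_h(\mathbf x)=(h-x_1-\dots-x_d,\ x_2,\dots,x_d)' \tag{7}$$

is an affine involution that changes only the first cell. Its fixed points form the hyperplane $\Pi_h=\{2x_1+x_2+\dots+x_d=h\}$.

Using an auxiliary coin, choose an event $E\subset\{B_1=1\}$ that has probability $p_0$ and is independent of $\mathbf Y$. On $E$, choose $\mathbf Z$ so that $\mathbf X=g_h(\mathbf Y)$. On $\{\mathbf B\ne\mathbf 0\}\setminus E$, use one contaminated cell to place $\mathbf X$ on $\Pi_h$. Then

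$$H=p_0H_0+p_0\,g_hH_0+(1-2p_0)G,$$

where $G$ is carried by $\Pi_h$. Hence $g_hH=H$, and so $\mathbf T(H)\in\Pi_h$. Now let $h\to\infty$.

(b) Since $p_*<p_0\le1-p_*$, we have $p_*<1/2$, so $\alpha$ exists. For $H\in\mathcal F_\pi$ we have $H(|x_i|>R)\le p_*+H_0(|y_i|>R)$, which gives (i) of Lemma 1 for large $R$. Also $H\ge p_0H_0$, so $H(S)\ge1-\alpha$ implies $H_0(S)\ge1-\alpha/p_0>0$. This is (ii) with $L=1$.

(c) For $\mathcal F^P_\epsilon$ we have $p_0=(1-\epsilon)^d$ and $p_*=\epsilon$. Part (a) applies when $\epsilon=\epsilon_d$. Part (b) applies with $\alpha=\epsilon_d$ when $\epsilon<\epsilon_d$.

For the adversarial model, let $\pi$ be uniform on the $d+1$ patterns with at most one contaminated cell. Then $\mathcal F_\pi\subset\mathcal F^A_{1/(d+1)}$, and (a) applies. Conversely, let $\epsilon<\alpha=1/(d+1)$ and $H\in\mathcal F^A_\epsilon$. Condition (i) holds as in (b). Since $H(S)\le H_0(S)+d\epsilon$, condition (ii) holds with $L=1$ and $\tau=d(\alpha-\epsilon)$. □

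Table 1 compares the optimal values.

TABLE 1
*Optimal breakdown points of affine equivariant location estimators at a normal central model*

| Dimension | 1 | 2 | 3 | 5 | 10 | 20 | 100 |
|---|---|---|---|---|---|---|---|
| FICM, $\delta$-consistent estimators, $\delta\downarrow0$ | 0.50 | 0.29 | 0.21 | 0.13 | 0.07 | 0.03 | 0.01 |
| FICM, all estimators | 0.50 | 0.50 | 0.50 | 0.50 | 0.50 | 0.50 | 0.50 |
| Pattern dependent, all estimators | 0.50 | 0.38 | 0.32 | 0.25 | 0.16 | 0.11 | 0.03 |
| Adversarial, all estimators | 0.50 | 0.33 | 0.25 | 0.17 | 0.09 | 0.05 | 0.01 |

*Finite samples.* The cellwise breakdown value at an $n\times d$ table is the smallest $m/n$ such that replacing at most $m$ cells in each column can make the estimate arbitrarily large. For affine equivariant estimators, the map (7) improves the bound $\lceil n/d\rceil/n$ of Raymaekers and Rousseeuw (2023) to one that is sharp within $1/n$.

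COROLLARY 1. *At every table, every affine equivariant location estimator has cellwise breakdown value at most $\lceil n/(d+1)\rceil/n$. If $n>d$, a projection estimate has cellwise breakdown value at least $\lfloor n/(d+1)\rfloor/n$ at every table with at most $d$ rows on any hyperplane.*

PROOF. Divide the rows into groups $0,1,\dots,d$, each of size at most $m=\lceil n/(d+1)\rceil$. Leave group 0 unchanged and apply $g_h$ to group 1. For $i\ge2$, move the rows of group $i$ onto $\Pi_h$ by changing their $i$th cell. Both this table and its image under $g_h$ differ from the original in at most $m$ cells per column. The two estimates are of the form $\mathbf t$ and $g_h(\mathbf t)$, and they cannot both stay bounded as $h\to\infty$.

For the second claim put $m=\lfloor n/(d+1)\rfloor-1$ and $\alpha=(m+1/2)/n$. Let $H_0$ and $H$ be the empirical distributions before and after replacing at most $m$ cells per column. Condition (i) of Lemma 1 holds if $R$ bounds the absolute values of the original cells. A slab with $H(S)\ge1-\alpha$ contains at least $n-m$ rows, of which at least $n-(d+1)m\ge d+1$ are unchanged. So Lemma 1 bounds $\mathbf T_\alpha(H)$, with $L=1$ and $\tau=(d+1)/n$. □

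**7. Concluding remarks.** Under FICM, the decay of the breakdown point with the dimension is the price of combining affine equivariance with $\delta$-consistency. An average over the least outlying half of the cases pays this price, whereas the least outlying point does not. Affine equivariance alone forces a decay once the outlying values can be adapted to the contamination pattern.

Two questions are not settled here. For $H_0$ not in general position, Theorem 1 shows that the supremum is $1/2$, but not that it is attained. Also, the lower bound in Theorem 3 needs $\eta>0$, and we do not know whether the optimal bias must grow with $d$ under FICM alone.

Our results do not address computation. The functional of Theorem 1(a) is an existence device with a very large bias bound, and the exact projection median is expensive in high dimensions. Together with Theorem 3, this leaves good reasons to use methods that are not affine equivariant when $d$ is large.

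## APPENDIX

**A.1. Finiteness of the outlyingness.** Let $F$ be the affine hull of the support of $H$, with affine basis $\mathbf x_0,\dots,\mathbf x_r$. Suppose that (2) is infinite at some $\mathbf x_i$ along a sequence $\alpha_n\to0$. Then there are affine functions $f_n$ with

$$H(|f_n|\le1)\ge1-\alpha_n,\qquad c_n=\max_i|f_n(\mathbf x_i)|\to\infty.$$

A subsequence of $f_n/c_n$ converges on $F$ to a nonzero affine function $f$. Since $f_n/c_n\to0$ in $H$-probability, $f$ vanishes on the support and hence on $F$, a contradiction.

So for all small $\alpha$, (2) is finite at every $\mathbf x_i$. It is then finite on $F$, because $O_\alpha(\sum_i\lambda_i\mathbf x_i,H)\le\sum_i|\lambda_i|O_\alpha(\mathbf x_i,H)$ whenever $\sum_i\lambda_i=1$.

**A.2. Proof of Lemma 1.** Choose $b>0$ such that $H_0(|\mathbf u'\mathbf y|>b)<\tau$ for all unit vectors $\mathbf u$. A slab $\{|\mathbf u'\mathbf x-m|\le s\}$ with $H_0$-probability at least $\tau$ meets $\{|\mathbf u'\mathbf x|\le b\}$, so it has $|m|\le b+s$.

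The half-widths of such slabs are bounded below by some $a>0$. Otherwise there would be a sequence $S_n$ of them with $s_n\to0$, $\mathbf u_n\to\mathbf u$ and $m_n\to m$. The set $\limsup_n S_n$ would have probability at least $\tau$ and lie in the hyperplane $\{\mathbf u'\mathbf x=m\}$, contrary to the assumption. For $H_0=N(\mathbf 0,\mathbf I)$ all unit projections are standard normal, so $a$ and $b$ can be chosen to depend only on $\tau$.

Fix a unit vector $\mathbf u$, and write $m=m(\mathbf u,H)$ and $s=s_\alpha(\mathbf u,H)$. By (ii), $Ls\ge a$ and $|m|\le b+Ls$. Therefore,

$$\frac{|\mathbf u'\mathbf x-m|}{s}\le L+\frac{L(b+\|\mathbf x\|)}{a}.$$

This proves the first two inequalities in (3) with $C=1+(1+b)/a$. In particular, (2) is finite everywhere and $\alpha$ is not halved.

By (i), each coordinate has its median in $[-R,R]$ and has $s_\alpha\le2R$. Taking $\mathbf u$ along the coordinate axes in (2) gives the third inequality. The bound on $\mathbf T_\alpha(H)$ follows from $O_\alpha(\mathbf T_\alpha(H),H)\le O_\alpha(\mathbf 0,H)\le CL$. □

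**A.3. Proof of Lemma 2.** Let $S=\{|\mathbf u'\mathbf x-m|\le s\}$. Condition on $(\mathbf Y,\mathbf Z)$, which does not change the distribution of $\mathbf B$. With $w_i=u_i(Z_i-Y_i)$ and $t=m-\mathbf u'\mathbf Y$, the event $\{\mathbf X\in S\}$ becomes

$$E=\Big\{\Big|\sum_iw_iB_i-t\Big|\le s\Big\}.$$

If $\mathbf Y\notin LS$, then $|t|>Ls$. It suffices to prove $P(E)\le1/2-\kappa$ in this case.

Write $B_i=C_iD_i$, where all $C_i$ and $D_i$ are independent Bernoulli variables with $P(C_i=1)=2P(B_i=1)$ and $P(D_i=1)=1/2$. Call $i$ *large* if $|w_i|>2s$, and let $J$ be the number of large $i$ with $C_i=1$. We bound the probability of $E$ given $(C_1,\dots,C_d)$ in three situations.

If $J\ge1$, take a large $i$ with $C_i=1$ and fix all other $D_j$. At most one value of $D_i$ leads to $E$. So the conditional probability is at most $1/2$.

If $J\ge3$, take three such indices and fix all other $D_j$. Replace $D_i$ by $1-D_i$ for those of the three with $w_i<0$. Any two distinct comparable points of $\{0,1\}^3$ then give sums that differ by more than $2s$. So the points leading to $E$ form an antichain, which has at most three elements. The conditional probability is at most $3/8$.

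If $J=0$, the sum $\sum_iw_iC_iD_i$ has variance $\sigma^2=\sum_iw_i^2C_i/4$, and its centered summands $\xi_i$ satisfy $|\xi_i|\le s$. If $E$ can occur at all, then

$$16\sqrt d\,s<|t|-s\le\sum_i|w_i|C_i\le2\sqrt d\,\sigma,$$

so $\sigma>0$ and $s/\sigma<1/8$. By the Berry–Esseen inequality, which holds with constant 1 [van Beek (1972)], the distribution function of the standardized sum differs from $\Phi$ by at most $\sum_iE|\xi_i|^3/\sigma^3\le s/\sigma$. The conditional probability is therefore at most

$$\frac{2s}{\sigma\sqrt{2\pi}}+\frac{2s}\sigma\le\frac{3s}\sigma\le\frac38.$$

Together these bounds give

$$P(E)\le\tfrac12-\tfrac18P(J=0\text{ or }J\ge3). \tag{8}$$

If $P(J=0)\ge(1-2\epsilon)^2/8$, we are done. Otherwise the product of the numbers $P(C_i=0)$ over the large indices is less than $(1-2\epsilon)^2/8$, and each factor is at least $1-2\epsilon$. Collect large indices into a first group until their product first becomes at most $1/2$, and form a second group in the same way. Each of these two products exceeds $(1-2\epsilon)/2$, so the remaining large indices form a third group with product less than $1/2$. Each of the three groups, independently, contains an index with $C_i=1$ with probability at least $1/2$. Hence $P(J\ge3)\ge1/8$, and (8) again gives $P(E)\le1/2-\kappa$. □

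**A.4. Proof of Lemma 3.** Let $\mathbf f=(f_1,\dots,f_k)':R^d\to R^k$. For a linear subspace $V\subset R^k$ and $\rho\ge0$, define

$$U(V,\rho)=\{\mathbf x:\mathbf f(\mathbf x)\in V+[-\rho,\rho]^k\},\qquad M_r(\rho)=\sup_{\dim V\le r}H(U(V,\rho)).$$

The sets $U(V,\rho)$ are closed, each $M_r$ is nondecreasing, and $M_k(0)=1$. We must show that $M_0(K)>0$. The main step is the inequality

$$M_r(\rho)\le M_{r-1}(2\rho+1)+\theta M_r(2\rho+1)+\gamma,\qquad1\le r\le k. \tag{9}$$

To prove it, let $\dim V\le r$ and $U=U(V,\rho)$. If $V=\{\mathbf 0\}$, then $H(U)$ is at most the first term on the right. Otherwise choose $\mathbf w\in V$ and an index $j$ with $w_j=\|\mathbf w\|_\infty=1$. Let $\mathbf e$ be the vector attached to $f_j$ by Definition 1, and put $\mathbf v=\mathbf f(\mathbf e)-\mathbf f(\mathbf 0)$, so that $v_j=1$. Set

$$V_0=\{\mathbf z\in V:z_j=0\},\qquad V_1=V_0+\operatorname{span}(\mathbf w-\mathbf v).$$

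Then $\dim V_0\le r-1$ and $\dim V_1\le r$.

For $\mathbf x\in U$ we can write $\mathbf f(\mathbf x)=\mathbf z+s\mathbf w+\mathbf b$ with $\mathbf z\in V_0$, $s$ real and $\|\mathbf b\|_\infty\le\rho$. Suppose that $|f_j(\mathbf x-t\mathbf e)|\le1$. Since $f_j(\mathbf x-t\mathbf e)=s+b_j-t$, we get $|s-t|\le\rho+1$. Moreover,

$$\mathbf f(\mathbf x-t\mathbf e)=\big[\mathbf z+t(\mathbf w-\mathbf v)\big]+\big[(s-t)\mathbf w+\mathbf b\big]. \tag{10}$$

The second bracket has maximum norm at most $2\rho+1$, however large $\mathbf v$ is. The first bracket lies in $V_1$, and it lies in $V_0$ when $t=0$.

Let $A$ be the union of the lines parallel to $\mathbf e$ that meet $U$. This set is $\sigma$-compact, hence Borel. By (10),

$$U\cap\{|f_j|\le1\}\subset U(V_0,2\rho+1),\qquad A\cap\{|f_j|\le1\}\subset U(V_1,2\rho+1).$$

Using (5), we obtain

$$\begin{aligned}H(U)&\le H(U\cap\{|f_j|\le1\})+H(A\cap\{|f_j|>1\})\\&\le M_{r-1}(2\rho+1)+\theta M_r(2\rho+1)+\gamma,\end{aligned}$$

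which proves (9).

Put $\rho_n=2^n-1$, so that $\rho_{n+1}=2\rho_n+1$. Applying (9) $N$ times and using $M_r\le1$ gives

$$M_r(\rho_n)\le\frac{M_{r-1}(\rho_{n+N})+\gamma}{1-\theta}+\theta^N.$$

Hence $M_{r-1}(\rho_{n+N})\ge(1-\theta)M_r(\rho_n)-2\gamma$. Starting from $M_k(\rho_0)=1$ and taking $r=k,\dots,1$ in turn, we conclude that

$$M_0(K)=M_0(\rho_{kN})\ge(1-\theta)^k-2k\gamma=\tfrac13(1-\theta)^k>0.\qquad\square$$
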